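\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\FPQ}{\textsf{FPQ}}
\newcommand{\PQ}{\textsf{PQ}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\code}{\mathsf{code}}

\title{\textbf{Proper chordal graphs:\\ a short proof of the canonical representation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is proper chordal if it has an indifference tree-layout, the analogue for rooted trees of the vertex orderings that characterize proper interval graphs. Paul and Protopapas proved that the indifference tree-layouts of a connected graph with a prescribed root are encoded by a canonical \FPQ-hierarchy. They deduced that recognition and isomorphism of proper chordal graphs can be solved in polynomial time.

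We give a short, self-contained proof of these three results. Starting from the root, we grow vertex sets by adding one maximal clique at a time, and we group together the vertices that no such set separates. Each group is a path in every indifference tree-layout with that root, and it only remains to order the groups internally. The construction does not need a tree-layout as input, so it also serves as the recognition algorithm. No \PQ-tree algorithm is used.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
Proper interval graphs are the graphs whose vertices can be ordered so that every maximal clique is consecutive~\cite{Roberts}. They can also be described by two forbidden ordered patterns on three vertices~\cite{Damaschke}. Paul and Protopapas~\cite{PP} forbid the same patterns along the branches of a rooted tree. This defines \emph{indifference tree-layouts} and the class of \emph{proper chordal graphs}. Their main structural theorem represents all the indifference tree-layouts with a given root by one canonical \emph{\FPQ-hierarchy}, much as a \PQ-tree~\cite{BL} represents the clique orderings of an interval graph. Polynomial time recognition and isomorphism tests follow~\cite[Theorems~7--9]{PP}.

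Their proof starts from a tree-layout and attaches to every vertex a \emph{block}, defined by two conditions on neighbourhoods. Six lemmas show that the maximal blocks are paths, partition the vertex set, do not depend on the tree-layout, and are constrained by nested sets. Each block is then handled with a \PQ-tree algorithm and the theory of weakly partitive families, and the resulting hierarchy is verified by a case analysis on triples of vertices. For recognition, where no tree-layout is given, the blocks are constructed a second time, with a separate correctness proof.

\paragraph{From patterns to cliques.}
In a connected graph, the indifference condition says that every maximal clique is a downward path of the tree~\cite[Theorem~6]{PP}. Such spanning trees also occur in the study of clique graphs of rooted directed path graphs~\cite{PS}. Finding a rooted tree in which prescribed sets are downward paths is the core of the recognition of rooted directed path graphs~\cite{Gavril,Dietz}, and Capelli, Durand and Mengel~\cite{CDM} solve it using \PQ-trees with frozen nodes. Isomorphism of rooted directed path graphs is polynomial as well~\cite{BPT}. We work with maximal cliques throughout, but rely on none of these results.

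\paragraph{Our contributions.}
We reprove the representation theorem (Theorem~\ref{th_canonical}) and its two algorithmic consequences (Theorems~\ref{th_recognition} and~\ref{th_isomorphism}) from the definitions. The new ingredient is a definition of blocks from the graph and the root alone. They are the classes of a preorder modelled on dominance in flow graphs~\cite{LT}, with chains of maximal cliques in place of paths (Definition~\ref{def_route}). This has three effects.
\begin{itemize}
\item The blocks form a canonical partition by definition, and one short lemma gives their remaining properties (Lemma~\ref{lem_blocks}).
\item The blocks cut each maximal clique into the same sequence of pieces in every indifference tree-layout with the given root. Gluing these pieces replaces the analysis of triples (Lemma~\ref{lem_valid}).
\item The hierarchy is computed without a tree-layout, so recognition needs no second construction.
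\end{itemize}

The other ideas are known, and we include their proofs. Inside a block we use the closure of a set family studied by Meidanis, Porto and Telles~\cite{MPT}. Lemma~\ref{lem_closed} is the interval case of the structure theorem for weakly partitive families~\cite{CHM}. From~\cite{PP} we take the statement of Lemma~\ref{lem_cliques}, the plan of building one \FPQ-tree per block, the use of set differences to freeze \textsf{Q}-nodes, and the weighted isomorphism code, which itself follows~\cite{AHU,LB}.

\section{Preliminaries}

\subsection{Notations and definitions}

\paragraph{Graphs and rooted trees.}
Throughout, $G=(V,E)$ is a finite simple graph on $n\geq 1$ vertices. In a rooted tree $T$ on $V$, we write $u\prec v$ if $u$ is a proper ancestor of $v$, and then call $u$ and $v$ \emph{comparable}. A \emph{vertical path} is the vertex set of a path of $T$, possibly a single vertex, that runs from its \emph{first} vertex down to its \emph{last} vertex. Two sets \emph{overlap} if they intersect and neither contains the other.

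\paragraph{Tree-layouts.}
A rooted tree $T$ on $V$ is an \emph{indifference tree-layout} of $G$ if the ends of every edge of $G$ are comparable and
\begin{equation}\label{eq_ind}
u\prec v\prec w \ \text{ and }\ uw\in E \quad\Longrightarrow\quad (uv\in E\iff vw\in E).
\end{equation}
The graph $G$ is \emph{proper chordal} if it has one. An \emph{$x$-layout} is an indifference tree-layout with root $x$.

\subsection{Maximal cliques of proper chordal graphs}

\begin{lemma}\label{lem_cliques}
Let $G$ be connected. A rooted tree $T$ on $V$ is an indifference tree-layout if and only if every maximal clique of $G$ is a vertical path of $T$. In that case, every edge of $T$ is an edge of $G$.
\end{lemma}
\begin{proof}
The condition is sufficient because every edge lies in a maximal clique. Conversely, let $T$ be an indifference tree-layout. By~\eqref{eq_ind}, if three pairwise comparable vertices induce a path in $G$, then the middle vertex of this path lies between the other two in $T$.

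Let $p$ be the parent of $v$, and let $P$ be a shortest path from $p$ to $v$ in $G$. Two ancestors of a vertex are comparable, so no inner vertex of $P$ lies below both of its neighbours on $P$. Hence $P$ never ascends after descending, and all its vertices lie on the path of $T$ from the root to $v$. They are thus pairwise comparable, so $P$ is monotone. As no vertex lies strictly between $p$ and $v$, we get $pv\in E$.

Now let $u\prec w$ be adjacent in $G$ but not in $T$. By~\eqref{eq_ind} and the previous paragraph, $u$ is adjacent to the parent of $w$, and $w$ is adjacent to the child of $u$ towards $w$. By induction on its length, the vertical path between the ends of an edge is therefore a clique. A maximal clique consists of pairwise comparable vertices, so it equals the vertical path between its highest and lowest vertices.
\end{proof}

In particular, the ancestors adjacent to a vertex are its nearest ancestors, and they form a clique. This allows the classical elimination procedure of~\cite{FG}.

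\begin{observation}\label{obs_list}
The maximal cliques of a connected proper chordal graph can be listed in polynomial time.
\end{observation}
\begin{proof}
Every non-empty induced subgraph has a vertex whose neighbourhood is a clique, namely a deepest one in an indifference tree-layout of the whole graph. Repeatedly delete any vertex whose current neighbourhood is a clique, and record its closed neighbourhood. Each maximal clique is recorded when the first of its vertices is deleted, so it suffices to keep the inclusion-maximal recorded sets.
\end{proof}

\section{\FPQ-trees and \FPQ-hierarchies}

\subsection{Definitions}

An \emph{\FPQ-tree} on a set $X$ is an ordered rooted tree with leaf set $X$. Each internal node has type \textsf{F}, \textsf{P} or \textsf{Q} and has at least two children, or at least three for type \textsf{P}. We identify a node with the set of leaves below it.

An \emph{\FPQ-hierarchy} $\Hi$ on $V$ consists of one \FPQ-tree on each part of a partition of $V$. For every part $B$ but one, a \emph{skeleton edge} joins the root $B$ to a node $M$ of another \FPQ-tree, and these edges arrange the parts in a rooted tree. The skeleton edge is labelled by an interval $[a,b]$ of positions among the children of $M$, which comprises all the children if $M$ is a \textsf{P}-node. The union of these children is the \emph{target} of $B$. If $M$ is a leaf, then the label is $[1,1]$ and the target is $M$.\footnote{In~\cite{PP}, skeleton edges end at internal nodes, and a one-leaf tree is given a unary \textsf{Q}-node as its root. Our convention amounts to allowing such a node above any leaf. This is necessary: for a clique $\{x,a,b,c\}$ rooted at $x$, a pendant vertex attached to $a$ must hang from the leaf $a$ of the \textsf{P}-node $\{a,b,c\}$.}

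The \emph{tree of} $\Hi$ is the following rooted tree on $V$. Each part, read from left to right, becomes a vertical path, whose first vertex is a child of the last vertex of its target. Two hierarchies are \emph{equivalent} if one is obtained from the other by permuting the children of \textsf{P}-nodes and reversing the children of \textsf{Q}-nodes, with labels updated so that the targets do not change. We write $\mathfrak{T}(\Hi)$ for the set of trees of the hierarchies equivalent to $\Hi$.

\subsection{Closed families}

A family $\F$ of non-empty subsets of $X$ is \emph{closed} if it contains $X$ and all singletons, and if it contains $U\cap W$, $U\cup W$ and $U\setminus W$ whenever $U,W\in\F$ overlap. A linear order on $X$ is \emph{convex} if every member of $\F$ is an interval of it.

A \emph{node} of $\F$ is a member that overlaps no member. Under inclusion, the nodes form a tree with root $X$ whose leaves are the singletons. A node is \emph{linear} if it is the disjoint union of two members. In particular, a non-linear internal node has at least three children. For $U\in\F$, let $M(U)$ be the smallest node containing $U$. As nodes overlap no member, we have:
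\begin{enumerate}
\item[(N1)] a member $U$ with $|U|\geq 2$ is a union of at least two children of $M(U)$;
\item[(N2)] a member that overlaps a subset of a node is contained in that node;
\item[(N3)] a node that meets two disjoint members contains both.
\end{enumerate}

\begin{lemma}\label{lem_closed}
Let $\F$ be a closed family with a convex order $\sigma$.
\begin{enumerate}
\item Every member properly contained in a non-linear node $M$ lies in a child of $M$.
\item A non-empty union of children of a linear node $M$ is a member if and only if these children are consecutive in $\sigma$.
\item An order is convex if and only if every node is an interval of it and the children of every linear node appear as in $\sigma$ or in reverse.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U$ be maximal among the members properly contained in $M$. If a member $W$ overlapped $U$, then $U\cup W=M$ by (N2) and maximality, and $M$ would be the disjoint union of the members $U$ and $W\setminus U$. So $U$ is a node, and hence a child of $M$.

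(2) Call \emph{cut} a partition $(L,R)$ of $M$ into two members, with $L$ before $R$ in $\sigma$. Together, the cuts divide $M$ into at least two \emph{segments}. Every union of consecutive segments is a member, being $M$, a side of a cut, or the intersection of two overlapping sides. Since members are intervals, it remains to show that the segments are the children of $M$.

Suppose that a member $W$ overlaps a segment $S$. Then $W\subseteq M$ by (N2). By symmetry, we may assume that $W$ begins before $S$ and ends in $S$, before its last element. Let $(L,R)$ be the cut just before $S$. The set $W$ overlaps $R$, and it contains or overlaps $L$. So $(L\cup W,R\setminus W)$ is a cut that divides $S$, a contradiction. Hence the segments are nodes. By (N3), no child of $M$ meets both sides of a cut, so the segments are the children.

(3) By (2), two children of a linear node that are consecutive in $\sigma$ are consecutive in every convex order. This gives necessity. By (N1), (1) and (2), every member is a node or a union of consecutive children of a linear node. This gives sufficiency.
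\end{proof}

\section{Compact representation of the indifference tree-layouts}

In this section, $G$ is connected and $x$ is a vertex such that $G$ has an $x$-layout.

\subsection{Routes and blocks}

\begin{definition}\label{def_route}
The \emph{routes} are the sets generated by two rules: $\{x\}$ is a route, and if a maximal clique $K$ meets a route $R$, then $R\cup K$ is a route. We write $u\sqsubseteq v$ if every route containing $v$ contains $u$, and $u\sqsubset v$ if moreover $v\not\sqsubseteq u$. A \emph{block} is a class of vertices that belong to exactly the same routes.
\end{definition}

The blocks partition $V$, they are partially ordered by $\sqsubseteq$, and $\{x\}$ is one of them.

\begin{lemma}\label{lem_blocks}
Let $T$ be an $x$-layout.
\begin{enumerate}
\item If $u\prec v$, then $u\sqsubseteq v$.
\item A maximal clique $K$ that contains two vertices $u\sqsubset v$ contains the whole block of $v$.
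\item Every block is a clique of $G$ and a vertical path of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem_cliques}, every route is connected in $T$. It contains the root, and hence all the ancestors of its vertices.

(2) Some route $R$ contains $u$ but not $v$, and so avoids the block of $v$. The route $R\cup K$ contains $v$, and so contains this block. Hence the block lies in $K$.

(3) Let $v$ be a vertex of least depth in a block $B\neq\{x\}$, and let $u$ be its parent. Then $u\sqsubset v$ by (1), and $uv\in E$ by Lemma~\ref{lem_cliques}. By (2), $B$ lies in a maximal clique, which is a vertical path. By (1), every vertex between two vertices of $B$ belongs to $B$.
\end{proof}

The \emph{pieces} of a maximal clique $K$ are its non-empty intersections with the blocks. By Lemma~\ref{lem_blocks}, in every $x$-layout they are subpaths of $K$ and follow one another in increasing order of $\sqsubset$. Their sequence therefore depends only on $G$ and $x$, and every piece after the first is a whole block. A piece $Y$ \emph{leads to} a block $B$ if $B$ comes right after $Y$ in some maximal clique.

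Let $B\neq\{x\}$ be a block. In an $x$-layout, the first vertex of $B$ and its parent lie in a common maximal clique, so some piece leads to $B$. Moreover, in every $x$-layout,
\begin{equation}\label{eq_parent}
\text{each piece that leads to $B$ ends at the parent of the first vertex of $B$.}
\end{equation}
These pieces are thus nested. We let $Z_B$ denote the largest of them.

An \emph{ordering} is a choice of one linear order on each block. The \emph{tree of} an ordering is obtained by turning each block into a vertical path, and making the first vertex of each block $B\neq\{x\}$ a child of the last vertex of $Z_B$. This is a tree rooted at $x$, since the block containing $Z_B$ strictly precedes $B$ in $\sqsubseteq$. An ordering is \emph{valid} if
\begin{enumerate}
\item[(a)] every piece is an interval, and
\item[(b)] whenever $Y$ leads to $B$, all of $Z_B\setminus Y$ comes before all of $Y$.
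\end{enumerate}

\begin{lemma}\label{lem_valid}
The $x$-layouts are exactly the trees of the valid orderings.
\end{lemma}
\begin{proof}
An $x$-layout orders each block from top to bottom, and (a) holds because the pieces are vertical paths. By~\eqref{eq_parent}, condition (b) holds and the $x$-layout is the tree of this ordering.

Conversely, in the tree of a valid ordering, every piece is a vertical path by (a). If $Y$ leads to $B$, then $Y$ and $Z_B$ have the same last vertex by (b), so $B$ continues $Y$ downwards. The pieces of each maximal clique thus join into a vertical path, and Lemma~\ref{lem_cliques} applies.
\end{proof}

\subsection{A canonical \FPQ-hierarchy}

\begin{theorem}\label{th_canonical}
Let $G$ be a connected graph that has an $x$-layout. There is an \FPQ-hierarchy $\Hi_G(x)$ such that $\mathfrak{T}(\Hi_G(x))$ is the set of $x$-layouts of $G$. It is canonical: it is uniquely defined by $(G,x)$ up to equivalence, and every isomorphism from $(G,x)$ to $(G',x')$ maps it to a hierarchy equivalent to $\Hi_{G'}(x')$. It can be computed from $G$ and $x$ in polynomial time.
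\end{theorem}
\begin{proof}
For each block $X$, let $\F_X$ be the smallest closed family on $X$ that contains the pieces lying in $X$ and the non-empty sets $Z_B\setminus Y$, where $Y\subseteq X$ leads to $B$. By Lemma~\ref{lem_valid}, there is a valid ordering $\sigma$. In any valid ordering, the generating sets are intervals by (a) and (b). The intersection, union and difference of overlapping intervals are intervals, so every valid ordering is convex for every $\F_X$. Conversely, convexity implies (a). Thus the valid orderings are the convex orderings that satisfy (b).

\begin{claim}\label{cl_freeze}
Suppose that $Y\neq Z_B$ leads to $B$. Then $M=M(Z_B)$ is linear, and a convex ordering puts $Z_B\setminus Y$ before $Y$ if and only if it orders the children of $M$ as $\sigma$ does.
\end{claim}

The set $Z_B$ is the disjoint union of the members $Y$ and $Z_B\setminus Y$. So $M$ is linear, by definition if $Z_B=M$ and by Lemma~\ref{lem_closed}(1) otherwise. By (N1), $Z_B$ is a union of at least two children of $M$, and by (N3) none of them meets both $Y$ and $Z_B\setminus Y$. Hence both sets are unions of children. By Lemma~\ref{lem_closed}(3), a convex ordering lists the children as in $\sigma$ or in reverse. As $\sigma$ is valid, $Z_B\setminus Y$ comes before $Y$ in the first case and after $Y$ in the second. This proves the claim.

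\medskip
We define $\Hi_G(x)$ on the trees of nodes of the families $\F_X$ as follows.
\begin{enumerate}
\item The non-linear internal nodes are \textsf{P}-nodes.
\item The children of a linear node are listed so that two of them are consecutive exactly when their union is a member. By Lemma~\ref{lem_closed}(2), this list exists and is unique up to reversal.
\item Whenever $Y\neq Z_B$ leads to $B$, the node $M(Z_B)$ is an \textsf{F}-node, directed so that $Z_B\setminus Y$ comes before $Y$. By Claim~\ref{cl_freeze}, all requirements on the same node agree. The other linear nodes are \textsf{Q}-nodes.
\item Each block $B\neq\{x\}$ is joined to $M(Z_B)$ by a skeleton edge with target $Z_B$. This target is allowed, by (N1) and Lemma~\ref{lem_closed}(1,2).
\end{enumerate}
By Lemma~\ref{lem_closed}(3) and Claim~\ref{cl_freeze}, the valid orderings are exactly the leaf orders of the hierarchies equivalent to $\Hi_G(x)$. By Lemma~\ref{lem_valid}, their trees are exactly the $x$-layouts.

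The families $\F_X$ and rules 1--4 refer only to $G$ and $x$. They leave nothing open except the order at the \textsf{P}-nodes and the direction at the \textsf{Q}-nodes. So $\Hi_G(x)$ is canonical.

To compute it, list the maximal cliques by Observation~\ref{obs_list}. For each $u\neq x$, start from $\{x\}$ and add maximal cliques that avoid $u$ and meet the current set, until it no longer grows. The result is the largest route avoiding $u$, and $u\sqsubseteq v$ holds exactly when $v$ lies outside it. This gives the blocks, the pieces and the sets $Z_B$. Obtain $\F_X$ by adding missing intersections, unions and differences of overlapping members, one at a time. There are at most $|X|^2$ additions, since all these sets are intervals of $\sigma$. Finally, the nodes and rules 1--4 are evaluated directly from their definitions.
\end{proof}

\paragraph{Example.}
Let the maximal cliques of $G$ be $xabcd$, $abcds$, $bcdst$, $bcy$ and $cdz$. The only block with more than one vertex is $abcd$, and the pieces in it are $abcd$, $bcd$, $bc$ and $cd$. Its internal nodes are $abcd$ and $bcd$, both linear. As both of these sets lead to $\{s\}$, its \FPQ-tree is $\mathsf{F}(a,\mathsf{Q}(b,c,d))$. So $G$ has two $x$-layouts, given by the orders $abcd$ and $adcb$.

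\paragraph{Remark.}
Theorem~\ref{th_canonical} makes two points of~\cite[Theorem~7]{PP} explicit. First, connectivity is assumed in the lemmas leading to that theorem, and it is needed. The edgeless graph on $\{x,a,b\}$ has two paths and a star as $x$-layouts. The paths force $a$ and $b$ into the same \FPQ-tree, which excludes the star. Second, here as there, uniqueness means that the construction depends only on $(G,x)$. Other hierarchies may encode the same trees: a single edge is encoded both by one \textsf{F}-node and by two one-leaf trees.

\section{Algorithmic aspects}

\subsection{Recognition}

\begin{theorem}\label{th_recognition}
There is a polynomial time algorithm that, given a graph $G$, returns an indifference tree-layout of $G$ or reports that $G$ is not proper chordal.
\end{theorem}
\begin{proof}
Suppose that $G$ is connected. For each vertex $x$, run the algorithm of Theorem~\ref{th_canonical}, and abandon the run if a step fails or if the polynomial time bound is exceeded. If a hierarchy is produced, test from the definition whether its tree is an indifference tree-layout, and if so return it. Every returned tree is correct, and the run for $x$ succeeds whenever an $x$-layout exists.

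A general graph is proper chordal if and only if its components are. Indeed, restricting $\prec$ to a component gives a rooted forest that satisfies~\eqref{eq_ind}. This forest is a tree because adjacent vertices are comparable. Conversely, given indifference tree-layouts of the components, we obtain one of $G$ by making one of their roots the parent of the other roots.
\end{proof}

\subsection{Isomorphism}

Let $G$ be a connected graph with an $x$-layout. For a block $B$ and $v\in B$, the \emph{weight} $w(B)$ is the number of neighbours $u$ of $v$ with $u\sqsubset v$. By Lemma~\ref{lem_blocks}(2), it does not depend on $v$.

We regard $\Hi_G(x)$, with its skeleton edges, as one rooted tree and assign codes from the bottom up. For a node $M$ whose children in its \FPQ-tree are listed as $M_1,\dots,M_k$, consider the word
\[
\big\langle\,\mathsf{type}(M)\,;\ \code(M_1)\cdots\code(M_k)\,;\ e_1\cdots e_\ell\,\big\rangle .
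\]
Here $e_1,\dots,e_\ell$ is the lexicographically sorted list of the words $\langle a,b,w(B),\code(B)\rangle$, one for each skeleton edge from a block $B$ to $M$, where $[a,b]$ is its label for this listing. Leaves have a type of their own and $k=0$. For a leaf or an \textsf{F}-node, $\code(M)$ is this word. For a \textsf{Q}-node, it is the smaller of the words given by the two directions. For a \textsf{P}-node, it is the word obtained by sorting the children by their codes. Ties do not matter, as all labels at a \textsf{P}-node are $[1,k]$. We set $\code(G,x)=\code(\{x\})$.

\begin{lemma}\label{lem_code}
Let $G$ and $G'$ be connected graphs with an $x$-layout and an $x'$-layout, respectively. Then $\code(G,x)=\code(G',x')$ if and only if $(G,x)$ and $(G',x')$ are isomorphic.
\end{lemma}
\begin{proof}
By induction from the bottom, the codes do not change when vertices are renamed or when the hierarchy is replaced by an equivalent one. Since the hierarchy and the weights are canonical, isomorphic pairs have the same code.

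Conversely, parsing $\code(G,x)$ recovers, up to the names of the vertices, a hierarchy equivalent to $\Hi_G(x)$ together with its weights. Its tree is an $x$-layout. By Lemma~\ref{lem_blocks}, the ancestors adjacent to the $j$-th vertex $v$ of a block $B$ are its neighbours $u\sqsubset v$ and the $j-1$ earlier vertices of $B$. By Lemma~\ref{lem_cliques}, they are the $w(B)+j-1$ nearest ancestors of $v$. As every edge joins comparable vertices, the code determines $(G,x)$ up to isomorphism.
\end{proof}

\begin{theorem}\label{th_isomorphism}
Isomorphism of proper chordal graphs can be decided in polynomial time.
\end{theorem}
\begin{proof}
A hierarchy has $O(n)$ nodes and skeleton edges, and each contributes $O(\log n)$ symbols to the code. So $\code(G,x)$ can be computed in polynomial time. For each component $C$ of an input graph, the proof of Theorem~\ref{th_recognition} finds all vertices $x$ such that $C$ has an $x$-layout. Assign to $C$ the smallest of the corresponding words $\code(C,x)$. By Lemma~\ref{lem_code}, two proper chordal graphs are isomorphic exactly when their components yield the same multiset of words.
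\end{proof}

\section{Conclusion}

Once the root is fixed, the routes determine the blocks and the way they are attached to one another. What remains is one interval ordering problem per block, and a single construction gives the representation, the recognition algorithm and the isomorphism test. We have not tried to optimize the running time. In particular, the question of linear time recognition raised in~\cite{PP} is not addressed here. To approach it along these lines, one would have to avoid both trying every root and writing out the closed families.

\end{document}
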